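\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,fullpage}

\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\NN{\mathbb{Z}_{\geq 0}}
\def\gr{\mathrm{Gr}}
\def\pr{\mathrm{pr}}
\def\DR{\mathrm{DR}}
\def\IC{\mathrm{IC}}
\def\spe{\mathtt{sp}}
\def\DI{\Diamond}
\def\uO{\underline{\Omega}}
\def\e{\epsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Hodge adjacency conditions for arbitrary singular fibers}
\author{Claude}
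\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the mixed Hodge numbers of primitive cohomology can change along a chain of specializations in a flat projective family whose total space is a rational homology manifold. The fibers may have any singularities, the resulting condition involves the whole Hodge diamond, and up to a Tate twist it is also sufficient. For $k$-Du Bois fibers, we remove the complete intersection and smoothability hypotheses from the adjacency theorem of Acu\~na and Kerr, and strengthen its conclusion.
\end{abstract}

\maketitle

Let $\X\to S$ be a flat projective family in which a fiber $X_1$ specializes to a fiber $X_0$. Acu\~na and Kerr \cite[Thm.~7]{AK} proved the \emph{weak polarized relation}
\begin{equation}\label{eAK}
H^r(X_1)\preceq H^r(X_0)\mod F^{k+1}
\end{equation}
when the general fiber is smooth and $X_0$ is $k$-Du Bois, and a local complete intersection (lci) if $k>0$. This constrains the Hodge--Deligne numbers $h^{p,q}$ with $p\leq k$. It gives no information on the other $h^{p,q}$, or on fibers that are not Du Bois. The purpose of this note is to find the relation that holds for all singularities and all $(p,q)$.

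To state it, put $h(H)=\sum h^{p,q}(H)x^py^q$ for a mixed Hodge structure (MHS) $H$, and $\sigma_\ell=x^\ell+x^{\ell-1}y+\dots+y^\ell$. A \emph{polarized chain} is a sum of sequences of polynomials
\[(0,\dots,0,\;b,\;\sigma_{\ell}b,\;\sigma_{\ell'}\sigma_{\ell}b,\;\dots),\]
with $b$ symmetric and having nonnegative integer coefficients. For a possibly singular projective $X$ of dimension $n$ with ample class $L$, and $r\leq n$, set
\[H^r_{\pr}(X):=\ker\{L^{n-r+1}\colon H^r(X)\to H^{2n-r+2}(X)\}.\]
Suppose that $X_m,\dots,X_1,X_0$ are fibers, each specializing to the next. Our main result, Theorem \ref{Tmain}, has two parts.
\begin{enumerate}[label=(\alph*),leftmargin=0.9cm]
\item If $S$ is normal and $\X$ is smooth, or just a rational homology manifold, then
\begin{equation}\label{eI}
\big(h(H^r_{\pr}(X_0)),\dots,h(H^r_{\pr}(X_m))\big)\text{ is a polarized chain.}
\end{equation}
The fibers are arbitrary, and may be reducible or nonreduced. If $\X$ has $k$-rational singularities instead, then \eqref{eI} holds mod $F^{k+1}$.
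\item If $X_0$ is $k$-Du Bois, the same relation holds mod $F^{k+1}$ for the full cohomology $H^r$. Here $X_0$ need not be lci, no fiber need be smooth, and $\X$ and $S$ are arbitrary.
\end{enumerate}
Part (b) contains \eqref{eAK} (Corollary \ref{CAK}). It also excludes configurations of Du Bois strata that satisfy \eqref{eAK} in pairs (Example \ref{Ex232}). Part (a) applies, for instance, to all hypersurfaces of a given degree in $\PP^{n+1}$. It yields semicontinuity theorems for mixed Hodge numbers of fibers and of arbitrary isolated hypersurface singularities (Corollaries \ref{Cstair} and \ref{Ciso}).

In \S\ref{S2} we show that these results are sharp. Every polarized chain occurs in \eqref{eI}, if one allows a Tate twist and disconnected fibers (Theorem \ref{Treal}). For every $k$, both statements mod $F^{k+1}$ become false mod $F^{k+2}$ (Example \ref{Exsharp}).

Part (a) rests on relative hard Lefschetz, which prevents primitive classes of a singular fiber from dying in nearby fibers. The closest precedent for this step is the palindromicity criterion of Brosnan and Chow \cite[\S6]{BC}. See also \cite{dCM} for the perverse filtration on the cohomology of fibers, and \cite{KL,MPT} for the kernel of specialization in one-parameter families.

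Part (b) rests on Theorem \ref{T1}, which proves the conjecture of Kerr and Laza recorded as \cite[Conj.~1]{AK}. That statement was known for $k=0$ \cite{St1,KL} and in the lci case \cite[Thm.~3]{AK}, where Park \cite[Thm.~11.1]{Pa2} also allows $k$-rational general fibers. Beyond the lci case, Ning \cite{Ni} has extended the local freeness theorem of Friedman and Laza \cite{FL}, so the equality of ranks of the $\gr_F^p$ in Theorem \ref{T1} is due to him. Related base change theorems appear in \cite{Di} and in work of Chen, Dirks and Olano announced there. Theorem \ref{T1} is close in spirit to these results. We give a short direct proof, which does not use inversion of adjunction.

\section{Polarized chains}\label{S1}

We work over $\CC$, and cohomology has rational coefficients unless otherwise indicated. All MHS whose polynomial $h$ is taken have types $p,q\geq0$. Inequalities between polynomials are coefficientwise.

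As in \cite{AK}, a scheme $X$ is \emph{$k$-Du Bois} if the map $\Omega^p_X\to\uO^p_X$ from K\"ahler differentials to the $p^{\text{th}}$ Du Bois complex is a quasi-isomorphism for $p\leq k$. (This is called strict $k$-Du Bois in \cite{SVV,Ni}.) For $X$ of pure dimension, put $\cI_X:=\IC^H_X[-\dim X]$. Following \cite{PP}, we say that $X$ satisfies \emph{condition $D_k$} if $\QQ^H_X\to\cI_X$ induces isomorphisms on $\gr^F_{-p}\DR$ for $p\leq k$. This holds if $X$ is $k$-rational, or just normal and pre-$k$-rational \cite{PSV,PP}. Condition $D_\infty$ says that $X$ is a rational homology manifold, which is the case if $X$ has finite quotient singularities.

\begin{defn}\label{Dchain}
A sequence $(e_0,\dots,e_m)$ in $\NN[x,y]$ is \emph{elementary} if there is an index $i$ such that
\begin{itemize}[leftmargin=0.6cm]
\item $e_j=0$ for $j<i$;
\item $e_i=(xy)^c$ or $e_i=(xy)^c(x^a+y^a)$, with $c\geq0$ and $a\geq1$; and
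\item $e_j=\sigma_{\ell_j}e_{j-1}$ for $j>i$, with $\ell_j\geq0$.
\end{itemize}
A \emph{polarized chain} is a finite sum of elementary sequences. A sequence $(B_0,\dots,B_m)$ is a \emph{polarized chain mod $F^{k+1}$} if there is a polarized chain $(A_0,\dots,A_m)$ with $B_j-A_j\in(xy)^{k+1}\NN[x,y]$ for all $j$. For $k=\infty$ this means $B_j=A_j$.
\end{defn}

Since $\sigma_\ell(x,1)\geq1$, every polarized chain satisfies
\begin{equation}\label{ecol}
A_0(x,1)\leq A_1(x,1)\leq\dots\leq A_m(x,1).
\end{equation}

The definition is modeled on several-variable $\mathrm{SL}_2$-orbits \cite{CKS}, and on the following form of \cite[Thm.~5.18]{KPR} (see \cite[\S2]{AK}). Put $\nu_\ell=1+xy+\dots+(xy)^\ell$, and let $A$ be the polynomial of a pure Hodge structure. Two Hodge diamonds, written as polynomials, are admissible for $A$ and satisfy $\DI_1\preceq\DI_0$ if and only if there are symmetric $b_{\ell,\ell'}\in\NN[x,y]$ with
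\begin{equation}\label{eKPR}
A=\sum\sigma_{\ell'}\sigma_\ell b_{\ell,\ell'},\qquad
\DI_1=\sum\nu_{\ell'}\sigma_\ell b_{\ell,\ell'},\qquad
\DI_0=\sum\nu_{\ell'}\nu_\ell b_{\ell,\ell'}.
\end{equation}
The weak relation $H_1\preceq H_0$ mod $F^{k+1}$ means that $h(H_i)\equiv\DI_i$ mod $x^{k+1}$ for some such pair.

By \cite[4.6]{Sa1}, the category $D^b\mathrm{MHM}(S)$ has a $t$-structure lifting the ordinary one on constructible complexes. We call the objects of its heart \emph{Hodge sheaves}. They form an abelian category, on which pullbacks and the underlying-sheaf functor are exact. The stalks of a Hodge sheaf $\cF$ are MHS. Every irreducible closed $Z\subseteq S$ has a dense smooth open subset on which $\cF$ is an admissible variation of MHS, and we write $h_Z(\cF)$ for the polynomial of the stalks there. For an open immersion $\iota$, the symbol $\iota_*$ denotes the underived direct image.

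For $\pi\colon\X\to S$ projective, $\cH^r:=R^r\pi_*\QQ$ is a Hodge sheaf. Its stalks are the $H^r(X_s)$ with Deligne's MHS \cite{Sa2}.

\subsection{1-parameter degenerations}

Let $\cF$ be a Hodge sheaf on a smooth curve $C$, and let $t$ be a coordinate at $0\in C$. The limit MHS $\cF_{\lim}:=\psi_t\cF$ carries the monodromy $T=T_{\mathrm{ss}}e^N$, and its Hodge filtration has the same ranks as that of $\cF_t$ for small $t\neq0$. The specialization $\spe\colon\cF_0\to\cF_{\lim}$ is a morphism of MHS with $T$-invariant image. Its kernel consists of the germs of sections supported at $0$.

\begin{thm}\label{T1}
Let $f\colon\Y\to C$ be flat and projective, with $k$-Du Bois fiber $X_0$. Then for all $r$,
\[\spe\colon H^r(X_0,\CC)/F^{k+1}\to H^r_{\lim}(X_t,\CC)/F^{k+1}\]
is an isomorphism. Hence $\spe$ identifies the $(p,q)$-components of the two MHS for $p\leq k$, and $T_{\mathrm{ss}}$ is trivial on these components.
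\end{thm}

\begin{proof}
We first check that $\Omega^p_{\Y/C}$ is flat over $C$ along $X_0$ for $p\leq k$, as observed by Ning \cite{Ni}. The fiber $X_0$ is reduced, and $\Omega^p_{X_0}=\cH^0(\uO^p_{X_0})$ is torsion-free \cite[Rem.~3.8]{HJ}. Let $\mathcal T\subset\Omega^p_{\Y/C}$ be the $t$-power torsion. The quotient by $\mathcal T$ has no $t$-torsion, so $\mathcal T/t\mathcal T$ injects into $\Omega^p_{X_0}$. Also $\mathcal T$ is supported in $\mathrm{Sing}(X_0)$, because $f$ is smooth at the smooth points of $X_0$. Hence $\mathcal T=t\mathcal T$, and so $\mathcal T=0$. Using generic flatness as well, we may assume these sheaves are flat over a small disk $\Delta\ni0$.

Over $\Delta$, consider the truncated holomorphic de Rham complex
\[K:=[\cO_{\Y}\to\Omega^1_{\Y/\Delta}\to\dots\to\Omega^k_{\Y/\Delta}].\]
Its differentials are $f^{-1}\cO_\Delta$-linear, so the sheaves $E^r:=R^rf_*K$ are coherent. By flatness, for $c\in\Delta$ there are exact sequences
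\begin{equation}\label{ebc}
0\to E^r/(t-c)E^r\to\mathbb H^r(X_c,\Omega^{\leq k}_{X_c})\to\ker(t-c\mid E^{r+1})\to0.
\end{equation}
By \cite{DB}, the projection modulo $F^{k+1}$ factors as
\[H^r(X_c,\CC)\xrightarrow{\alpha_c}\mathbb H^r(X_c,\Omega^{\leq k}_{X_c})\xrightarrow{\beta_c}\mathbb H^r(X_c,\uO^\bullet_{X_c}/F^{k+1})=H^r(X_c,\CC)/F^{k+1}.\]
So every $\beta_c$ is surjective. By hypothesis $\beta_0$ is bijective, so $\alpha_0$ is surjective with kernel $F^{k+1}$.

The map $\CC\to K$ induces a map of sheaves $R^rf_*\CC\to E^r$, and $\alpha_0$ factors through its stalk at $0$. Therefore the first map in \eqref{ebc} is onto for $c=0$ and all $r$, and no $E^r$ has $t$-torsion. After shrinking $\Delta$, all $E^r$ are free, with fibers $\mathbb H^r(X_c,\Omega^{\leq k}_{X_c})$. (This is the method of \cite{DJ,FL}.)

Now let $\xi\in\ker(\spe)$. It is a section of $R^rf_*\CC$ supported at $0$, so its image in the free sheaf $E^r$ vanishes. Thus $\alpha_0(\xi)=0$, that is, $\xi\in F^{k+1}$. By strictness, $\spe$ is injective modulo $F^{k+1}$. Finally, for small $c\neq0$,
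\[\dim H^r_{\lim}/F^{k+1}=\dim H^r(X_c)/F^{k+1}\leq\operatorname{rk}E^r=\dim H^r(X_0)/F^{k+1},\]
by the surjectivity of $\beta_c$. So $\spe$ is bijective modulo $F^{k+1}$. The last assertion follows because $\spe$ respects the Deligne bigradings and has invariant image.
\end{proof}

For fibers that are not Du Bois, we shall only know that $\spe$ is injective on a suitable subspace. The next lemma records what this implies.

\begin{lem}\label{L1}
Suppose $\cF$ is a variation of pure Hodge structure of weight $w$ on $C\setminus\{0\}$, and $\spe\colon\cF_0\to\cF_{\lim}$ is injective. Then $\cF_0$ has weights $\leq w$, and
\[\sum_{v\leq w}\sigma_{w-v}\,h(\gr^W_v\cF_0)\leq h_C(\cF).\]
\end{lem}

\begin{proof}
By \cite{Sd}, the weight filtration of $\cF_{\lim}$ is the monodromy filtration centered at $w$. So $\ker N$ has weights $\leq w$, and $h(\cF_{\lim})=\sum_\ell\nu_\ell B_\ell$ with $B_\ell:=h(\gr^W_{w-\ell}\ker N)$. Setting $y=1$ gives the ranks of the $\gr_F^p$, and $\nu_\ell(x,1)=\sigma_\ell(x,1)$. Hence $h_C(\cF)$ and $\sum\sigma_\ell B_\ell$ agree at $y=1$. Both are homogeneous of degree $w$, so they are equal. As $\cF_0$ is a sub-MHS of $\ker N$, we have $h(\gr^W_{w-\ell}\cF_0)\leq B_\ell$.
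\end{proof}

\subsection{Multiparameter degenerations: separated sheaves}

Call a sheaf on $S$ \emph{separated} if each of its local sections has open support, in the classical topology. This property passes to subsheaves and to arbitrary pullbacks. It implies that $\cF\to\iota_*\iota^*\cF$ is injective for every dense Zariski open $\iota\colon U\hookrightarrow S$. On a curve, it implies that $\spe$ is injective.

If $S$ is normal and $\mathbb L$ is a local system on $U$, then $\iota_*\mathbb L$ is separated. Indeed, for $B\subseteq S$ open and connected, $B\cap U$ is connected and dense in $B$. So a nonzero section over $B$ has nonzero germ at every point.

\begin{prop}\label{Pchain}
Let $\cF$ be a separated Hodge sheaf on $S$, and let $Z_0\subsetneq\dots\subsetneq Z_m$ be irreducible closed subvarieties. Then $(h_{Z_0}(\cF),\dots,h_{Z_m}(\cF))$ is a polarized chain.
\end{prop}

\begin{proof}
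We use induction on $m$, the case $m=0$ being clear. Let $Z'_m$ be the normalization of $Z_m$, and successively choose irreducible closed $Z'_j\subset Z'_{j+1}$ mapping onto $Z_j$. Pulling back does not change the polynomials. So we may assume that $S=Z_m$ is normal.

Choose $\iota\colon U\hookrightarrow S$ on which $\cF$ is a variation of MHS, and put
\[\cF_{\leq w}:=\ker\{\cF\to\iota_*(\iota^*\cF/W_w)\}.\]
This is a finite filtration by Hodge sheaves, which starts at $0$ because $\cF$ is separated. The quotient $\cF_{\leq w}/\cF_{\leq w-1}$ is pure of weight $w$ on $U$. It embeds in $\iota_*(\iota^*\cF/W_{w-1})$, so it is separated. Since the $h_{Z_j}$ are additive, we may assume that $\cF$ itself is pure of weight $w$ on $U$.

Take a general point $s\in Z_{m-1}$, and a map from a smooth curve $C$ sending $0$ to $s$ and $C\setminus\{0\}$ into $U$. Lemma \ref{L1} applies to the pullback of $\cF$. By induction, $(h_{Z_0}(\cF),\dots,h_{Z_{m-1}}(\cF))$ is a sum of elementary sequences. The last entry $e_{m-1}$ of each one is homogeneous, of some degree $v\leq w$. Extend the sequence by $e_m:=\sigma_{w-v}e_{m-1}$. The new entries add up to $\sum_v\sigma_{w-v}h(\gr^W_v\cF_s)$, which is at most $h_{Z_m}(\cF)$. The difference is symmetric, so it can be supplied by elementary sequences $(0,\dots,0,b)$.
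\end{proof}

\subsection{Multiparameter degenerations: arbitrary fibers}

The sheaf $\cH^r$ is in general not separated, even for smooth $\X$. For example, blowing up a point of $\PP^2\times\mathbb A^1$ makes $b_2$ of one fiber jump. We now show that its primitive part behaves better.

Let $S$ be normal and irreducible of dimension $d$, let $\X$ have pure dimension $n+d$, and let $\pi\colon\X\to S$ be projective with relatively ample class $L$. For $r\leq n$ put $e:=n-r+1$, and define the Hodge sheaf
\[\cH^r_{\pr}:=\ker\{L^e\colon\cH^r\to\cH^{r+2e}(e)\}.\]

\begin{prop}\label{Pprim}
Let $\cF$ be the image of $\cH^r_{\pr}\to R^r\pi_*\cI_{\X}$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=0.9cm]
\item $\cF$ is separated.
\item If $\X$ satisfies $D_k$, then $\cH^r_{\pr}\to\cF$ is an isomorphism on $\gr_F^p$ of every stalk for $p\leq k$.
\item If $\X$ is smooth and $d=1$, then $\cH^r_{\pr}=\iota_*\iota^*\cH^r_{\pr}$, where $\iota\colon U\hookrightarrow S$ is a dense open set over which $\pi$ is smooth.
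\end{enumerate}
\end{prop}

\begin{proof}
(i) Put $\cR^a:=R^a\pi_*\cI_\X$ and $\cP_i:={}^p\cH^i(R\pi_*\IC_\X)$. The decomposition and relative hard Lefschetz theorems \cite[6.2.5, 6.2.10]{BBD} say that $R\pi_*\IC_\X\cong\bigoplus\cP_i[-i]$, that the $\cP_i$ are semisimple, and that $L^i\colon\cP_{-i}\to\cP_i$ is an isomorphism for $i\geq0$. So perverse truncation gives a finite increasing filtration $P_\bullet$ on $\cR^a$, with
\[\gr^P_i\cR^a=\cH^{a-n-d-i}(\cP_i),\qquad L(P_i\cR^a)\subseteq P_{i+2}\cR^{a+2}.\]
Here $\cH^b(\cP_i)$ denotes a cohomology sheaf, and on graded pieces $L$ is induced by $L\colon\cP_i\to\cP_{i+2}$.

Perverse sheaves on $S$ have no cohomology in degrees below $-d$. Hence the top graded piece of $\cR^r$ has index $r-n=1-e$, and
\[\cR^r/P_{-e}\cR^r=\cH^{-d}(\cP_{1-e})=\iota_*\mathbb L\]
for a local system $\mathbb L$ on a dense open set. The last equality holds because only the summands of $\cP_{1-e}$ with full support contribute in degree $-d$.

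For $i\leq-e$, the isomorphism $L^{-i}\colon\cP_i\to\cP_{-i}$ factors through $L^e\colon\cP_i\to\cP_{i+2e}$. So the latter is split injective, and is injective on all cohomology sheaves. It follows that $L^e$ is injective on $P_{-e}\cR^r$. Thus $\ker(L^e|\cR^r)$ embeds in the separated sheaf $\iota_*\mathbb L$. This kernel contains $\cF$, because $\QQ_\X\to\cI_\X$ commutes with $L$.

(ii) Let $M$ be the cone of $\QQ^H_\X\to\cI_\X$. It suffices to show that $\gr_F^pH^*(X_s,M)=0$ for $p\leq k$ and all $s$. The graded de Rham functor is compatible with duality, so $D_k$ says that $\gr^F_p\DR(\mathbb DM)=0$ for $p\leq k$. Such a vanishing is preserved by direct images of mixed Hodge modules, proper or not \cite[\S3]{Pa1}. Let $u$ and $v$ be the inclusions of $X_s$ and of its complement in $\X$. The triangle
\[u_*u^!\mathbb DM\to\mathbb DM\to Rv_*v^*\mathbb DM\xrightarrow{+1}\]
shows that $u_*u^!\mathbb DM$ has the same vanishing, and then so does its direct image to a point. Dualizing gives the claim.

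(iii) Now $\cR^a=\cH^a$, and injectivity is (i). The filtration on $\cH^a$ has two graded pieces: the quotient $\iota_*\iota^*\cH^a$, and the skyscraper subsheaf $\cH^0(\cP_{a-n-1})$. Lift a germ of $\iota_*\iota^*\cH^r_{\pr}$ to a germ $\xi$ of $\cH^r$. Then $L^e\xi$ vanishes on $U$, so it lies in $\cH^0(\cP_e)=L^e\cH^0(\cP_{-e})$. Subtracting from $\xi$ a germ of $\cH^0(\cP_{-e})\subseteq\cH^r$ gives a primitive lift.
\end{proof}

We can now prove the main result.

\begin{thm}\label{Tmain}
Let $\pi\colon\X\to S$ be a flat projective family over an irreducible variety. Let $\{s_0\}=Z_0\subsetneq Z_1\subsetneq\dots\subsetneq Z_m\subseteq S$ be irreducible closed subvarieties, and $X_j$ the fiber over a general point of $Z_j$. Consider either of the following situations.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=0.9cm]
\item $S$ is normal, the fibers have pure dimension $n$, and $\X$ satisfies $D_k$ near $X_0$, where $0\leq k\leq\infty$. Put $H_j:=H^r_{\pr}(X_j)$, for any $r\leq n$ and any relatively ample class.
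\item $X_0$ is $k$-Du Bois, where $0\leq k<\infty$. Put $H_j:=H^r(X_j)$, for any $r$.
\end{enumerate}
Then
\begin{equation}\label{emain}
(h(H_0),\dots,h(H_m))\text{ is a polarized chain mod }F^{k+1}.
\end{equation}
In case \textup{(b)}, moreover, $\dim\gr_F^pH_j$ is independent of $j$ for $p\leq k$.
\end{thm}

\begin{proof}
In each case we find a separated quotient $\cF$ of $\cH^r_{\pr}$, respectively $\cH^r$. By Proposition \ref{Pchain}, the polynomials $A_j:=h_{Z_j}(\cF)\leq h(H_j)$ form a polarized chain. The difference $h(H_j)-A_j$ is symmetric, so it suffices to show that it is divisible by $x^{k+1}$.

(a) Since $\pi$ is proper, we may shrink $S$ around $s_0$ so that $\X$ satisfies $D_k$. Then the sheaf $\cF$ of Proposition \ref{Pprim} has the required properties.

(b) Pull back to the normalization of $Z_m$, and lift the chain as in the proof of Proposition \ref{Pchain}. This does not change the fibers, so we may assume $S$ is normal. Choose $\iota\colon U\hookrightarrow S$ on which $\cH^r$ is a local system. The image $\cF$ of $\cH^r\to\iota_*\iota^*\cH^r$ is separated.

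Take a map from a smooth curve $C$ sending $0$ to $s_0$ and $C\setminus\{0\}$ into $U$. The kernel of $H_0\to\cF_{s_0}$ is killed by $\spe$ along $C$, so it lies in $F^{k+1}$ by Theorem \ref{T1}. Thus $A_0\equiv h(H_0)$ mod $x^{k+1}$.

Next apply Theorem \ref{T1} to a curve through $s_0$ whose other points are general in $Z_j$. This gives $h(H_j)(x,1)\equiv h(H_0)(x,1)$ mod $x^{k+1}$, which is the last assertion of the theorem. By \eqref{ecol},
\[A_0(x,1)\leq A_j(x,1)\leq h(H_j)(x,1),\]
and the outer terms agree mod $x^{k+1}$. As $h(H_j)-A_j$ has nonnegative coefficients, it is divisible by $x^{k+1}$.
\end{proof}

\begin{rem}
For $k=0$ the subscript ``pr'' in (a) can be dropped. Indeed $H^{n+e+1}$ of an $n$-dimensional projective variety lies in $F^{e+1}$ \cite[8.2.4]{De}, so $L^e$ kills $\gr_F^0H^r$. Thus, if $\X$ has rational singularities, the numbers $h^{0,q}(H^r(X_j))$ obey \eqref{emain} for arbitrary fibers.
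\end{rem}

\begin{exa}
The universal family of a base-point-free linear system on a smooth projective variety has smooth total space. So \eqref{eI} holds for all its members. For cuspidal, nodal and smooth plane cubics, the chain is $(0,1,x+y)$. Here \eqref{eAK} fails for the simple reason that the rank of $\gr_F^0$ drops.
\end{exa}

A drop in rank is in fact the only obstruction to the weak polarized relation.

\begin{cor}\label{CAK}
In either case of Theorem \ref{Tmain}, let $m=2$ and $k<\infty$, and let $X_2$ be smooth. Then $H_1\preceq H_0$ mod $F^{k+1}$, relative to the Hodge numbers of $H_2$, if and only if
\[\dim H_0/F^{k+1}=\dim H_2/F^{k+1}.\]
In particular, \cite[Thm.~7]{AK} holds without the lci hypothesis.
\end{cor}

\begin{proof}
Necessity follows from \eqref{eKPR} on setting $y=1$. For sufficiency, take a polarized chain $(A_0,A_1,A_2)$ as in \eqref{emain}. By adding sequences $(0,0,b)$ we may assume $A_2=h(H_2)$. All congruences below are mod $x^{k+1}$.

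The equality of dimensions and \eqref{ecol} force $e_0(x,1)\equiv e_2(x,1)$ for each elementary summand. So the summands with $e_0=0$ have all entries $\equiv0$. Let $c$ be the sum of their last entries. The other summands have the form $(b,\sigma_\ell b,\sigma_{\ell'}\sigma_\ell b)$. If $(\ell,\ell')\neq(0,0)$, then $e_2(x,1)\geq(1+x)b(x,1)$, whence $xb\equiv0$. Summing over these other summands, we get
\[A_2=c+\sum\sigma_{\ell'}\sigma_\ell b,\qquad
h(H_1)\equiv c+\sum\nu_{\ell'}\sigma_\ell b,\qquad
h(H_0)\equiv c+\sum\nu_{\ell'}\nu_\ell b.\]
This is \eqref{eKPR}, with $c$ absorbed into $b_{0,0}$. In case (b) the equality of dimensions is automatic. For strata $\Sigma_0\subset\overline\Sigma_1$ as in \cite{AK}, take $s_0\in\Sigma_0$, $Z_1=\overline\Sigma_1$ and $Z_2=S$.
\end{proof}

An \emph{$r$-staircase} is a finite sequence $\gamma$ in $\NN^2$, with steps $(1,0)$ or $(0,1)$, whose last point lies on the line $p+q=r$. Put $|H|_\gamma:=\sum_{(p,q)\in\gamma}h^{p,q}(H)$.

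\begin{cor}\label{Cstair}
In either case of Theorem \ref{Tmain}, $|H_0|_\gamma\leq|H_1|_\gamma$ for every $r$-staircase $\gamma$ in the region $\min(p,q)\leq k$. In particular, if $S$ is normal and $\X$ is a rational homology manifold of pure dimension, then $s\mapsto|H^r_{\pr}(X_s)|_\gamma$ is Zariski lower semicontinuous for every $r$-staircase.
\end{cor}

\begin{proof}
Let $x^py^q$, with $(p,q)\in\gamma$, be a monomial of $e_0$ in an elementary summand with $e_1=\sigma_\ell e_0$. Since $H_1$ has weights $\leq r$, we have $p+q+\ell\leq r$. So $\gamma$ continues for at least $\ell$ more steps, and the point reached after $\ell$ steps is an exponent of $\sigma_\ell x^py^q$. Summing over monomials and summands gives the inequality. The function in the last statement is constructible, and on each irreducible closed set it is bounded above by its generic value. Hence it is lower semicontinuous.
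\end{proof}

In case (b), vertical staircases and the constancy of ranks give
\[\dim W_w\gr_F^pH^r(X_1)\leq\dim W_w\gr_F^pH^r(X_0)\qquad(p\leq k,\text{ all }w).\]
Semi-log-canonical varieties are Du Bois \cite{KK}. So for $k=0$ this holds on every component of the moduli space of stable varieties, including those with no smooth member.

\subsection{Deformations of isolated singularities}

Let $z$ be an isolated hypersurface singularity of dimension $n\geq1$, and $V_z$ its vanishing cohomology, with monodromy $T$. Put $\lambda^{a,b}(z):=h^{a+1,b+1}(V_z^T)$. For an $n$-staircase $\gamma$ ending at $(p,n-p)$, define
\[\mu_\gamma(z):=\dim\gr_F^pV_z+\sum_b\lambda^{p,b}(z)-\sum_{(a,b)\in\gamma}\lambda^{a,b}(z).\]

\begin{cor}\label{Ciso}
If $z_1,\dots,z_l$ are the singular points of a nearby fiber in the versal deformation of $z_0$, then $\sum_{i\geq1}\mu_\gamma(z_i)\leq\mu_\gamma(z_0)$ for every $n$-staircase $\gamma$.
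\end{cor}

\begin{proof}
By \cite{Sk}, we may realize $z_0$ as the only singularity of a hypersurface $X_0\subset\PP^{n+1}$ of large degree, such that $H^n$ of a nearby smooth hypersurface surjects onto $V_{z_0}$. For large degree the linear system induces a versal deformation of $z_0$. So some nearby member $X_1$ has the singularities $z_1,\dots,z_l$. Their Milnor fibers embed disjointly in that of $z_0$, injectively on $H_n$. Hence $H^n$ of a smooth member also surjects onto $\bigoplus_{i\geq1}V_{z_i}$.

For $X=X_0$ or $X_1$, a general pencil through $X$ thus gives an exact sequence of MHS
\[0\to H^n(X)\to H^n_{\lim}\to\textstyle\bigoplus_{z\in\mathrm{Sing}X}V_z\to0.\]
By the local invariant cycle theorem, $H^n(X)$ is the kernel of $N$ on the unipotent part of $H^n_{\lim}$. Working in that part, $N$ induces
\[\textstyle\bigoplus_zV_z^T=\ker N^2/\ker N\cong(\ker N\cap\operatorname{im}N)(-1)=(W_{n-1}H^n(X))(-1).\]
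Moreover $H^{n+2}(X)\cong H^{n+2}_{\lim}$, so $H^n(X)=H^n_{\pr}(X)\oplus H^n(\PP^{n+1})$. It follows that $h^{a,b}(H^n_{\pr}(X))=\sum_z\lambda^{a,b}(z)$ for $a+b<n$, and that $\lambda^{a,b}=0$ for $a+b\geq n$. Also
\[\dim\gr_F^pH^n_{\pr}(X)=h^{p,n-p}_{\pr}-\textstyle\sum_z\dim\gr_F^pV_z,\]
where $h^{p,n-p}_{\pr}$ refers to a smooth member. Therefore $|H^n_{\pr}(X)|_\gamma=h^{p,n-p}_{\pr}-\sum_z\mu_\gamma(z)$, and Corollary \ref{Cstair} applies.
\end{proof}

\begin{exa}
If $\gamma$ is a whole column, we recover Steenbrink's semicontinuity of $\dim\gr_F^pV_z$ \cite{St2}. For $n=1$ and $\gamma=\{(0,1)\}$, the number $\mu_\gamma$ is the $\delta$-invariant. For Du Bois surface singularities, staircases in the column $p=0$ give the two inequalities in \cite[\S1.4]{AK}. For arbitrary isolated surface singularities in $\CC^3$, the staircase $(0,0),(0,1),(1,1)$ shows that $\dim\gr_F^1V_z-h^{1,1}(V_z^T)$ is upper semicontinuous.
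\end{exa}

\section{Computing and realizing the relation \eqref{emain}}\label{S2}

\subsection{Chains of Du Bois strata}

Suppose that $X_0$ is Du Bois and $X_m$ is smooth. Then \eqref{emain} is a condition on the functions $a_j(q):=h^{0,q}(H^r(X_j))$. We extract an inequality valid in all weights $r\geq2$, and show that in weights $2$ and $3$ nothing more can be extracted.

\begin{prop}\label{Pnum}
Let $A=\sum h^px^py^{r-p}\in\NN[x,y]$ be symmetric, with $r\geq2$. Let $a_0,\dots,a_m\colon\{0,\dots,r\}\to\NN$ each have sum $h^0$, with $a_m(r)=h^0$. If there is a polarized chain with $A_m=A$ and $A_j(0,y)=\sum_qa_j(q)y^q$, then
\begin{gather}
\sum_{q\leq w}a_j(q)\leq\sum_{q\leq w}a_{j-1}(q)\qquad\text{for all }j,w,\label{edom}\\
a_0(1)+\frac12\sum_{j=1}^m\sum_q|a_j(q)-a_{j-1}(q)|\leq h^1.\label{evar}
\end{gather}
For $r=2$ and $r=3$ the converse holds.
\end{prop}

\begin{proof}
Since $A_j(0,1)=h^0$ for all $j$, exactly $h^0$ elementary summands are not divisible by $xy$, and each of them has $e_0=1$ or $e_0=x^q+y^q$. Such a summand is determined by the degrees $q_0\leq\dots\leq q_m=r$ of its entries, and it contributes $y^{q_j}$ to $A_j(0,y)$. This gives \eqref{edom}. The coefficient of $xy^{r-1}$ in its last entry is the number of $j$ with $q_{j-1}<q_j$, plus $1$ if $q_0=1$. At least $\frac12\sum_q|a_j(q)-a_{j-1}(q)|$ summands jump at step $j$, which gives \eqref{evar}.

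Conversely, regard each $a_j$ as a multiset. At step $j$, match $\min(a_{j-1}(q),a_j(q))$ copies of each $q$ with themselves. The remaining multisets are disjoint and still satisfy \eqref{edom}, so matching them in increasing order pairs each degree with a larger one. Concatenating these matchings gives $h^0$ elementary sequences. In the sum of their last entries, $y^r$ has coefficient $h^0$, and the coefficient of $xy^{r-1}$ is the left side of \eqref{evar}. For $r\leq3$, symmetry shows that this sum is $\leq A$. Sequences $(0,\dots,0,b)$ supply the difference.
\end{proof}

Thus the first column of the Hodge--Deligne diagram can change at most $h^{1,r-1}$ times along any chain of Du Bois degenerations of a smooth variety.

\begin{exa}\label{Ex232}
Take $r=2$ and Hodge numbers $(2,3,2)$. Write $\DI_{a,b}$ for the diamond with $h^{0,0}=a$ and $h^{0,1}=b$. By \cite[\S2.1]{AK}, or by Proposition \ref{Pnum} with $m=2$,
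\[\DI_{0,1}\preceq\DI_{1,0},\qquad\DI_{1,0}\preceq\DI_{1,1},\qquad\DI_{0,1}\preceq\DI_{1,1}.\]
So \eqref{eAK} permits nested Du Bois strata of these three types. But for $X_0,\dots,X_3$ of types $\DI_{1,1},\DI_{1,0},\DI_{0,1},\DI_{0,0}$, the left side of \eqref{evar} is $4>3$. Theorem \ref{Tmain}(b) therefore excludes them.
\end{exa}

\subsection{Realization of polarized chains}

A sequence of polynomials is a polarized chain if and only if its product with $xy$ is one. So the next result is a converse to Theorem \ref{Tmain}(a) with $k=\infty$, up to Tate twist.

\begin{thm}\label{Treal}
Let $(A_0,\dots,A_m)$ be a polarized chain of polynomials of degree $\leq r$. Let $g>r/2$ be an integer, and put $n=r+2g$. There exist a flat projective family of pure relative dimension $n$ over a smooth base, whose total space has finite quotient singularities, and subvarieties $Z_j$ as in Theorem \ref{Tmain}, such that
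\[h(H^n_{\pr}(X_j))=(xy)^gA_j\qquad(0\leq j\leq m).\]
\end{thm}

\begin{proof}
By extending each elementary summand by one entry, we may assume that $A_m$ is homogeneous of degree $r$. Fix a Zariski neighborhood $C$ of $0\in\mathbb A^1$ and a family of plane cubics $\mathcal E\to C$, nodal over $0$ and smooth elsewhere. The base will be $C^m$, with $Z_j=\{t_{j+1}=\dots=t_m=0\}$. The zero chain is realized by $\PP^n$, and sums are realized by disjoint unions. So we may assume that the chain is elementary, with data $i,c,a,\ell_j$ as in Definition \ref{Dchain}. Put $a=0$ if $e_i=(xy)^c$.

For $1\leq j\leq m$ we choose a flat projective family $\Y_j\to C$ with smooth total space, a finite group $\Gamma_j$ acting fiberwise, and a character $\e_j\colon\Gamma_j\to\{\pm1\}$.
\begin{itemize}[leftmargin=0.6cm]
\item For $j<i$, take $\Y_j=C$ and $\Gamma_j=1$.
\item For $j=i$, take the double cover $u^2=t$, with its involution and the nontrivial character.
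\item For $j>i$, take $\Gamma_j=\{\pm1\}^{\ell_j}\rtimes\mathfrak S_{\ell_j}$, and let $\Y_j$ be an equivariant projective resolution of the $\ell_j$-fold fiber power of $\mathcal E$, unchanged over $C\setminus\{0\}$. Let $\e_j$ be the product of the $\ell_j$ signs and the sign of the permutation, as in Scholl's construction \cite{So}.
\end{itemize}
Over $C\setminus\{0\}$, the $\e_j$-part of the cohomology of the fibers lies in the middle degree, so it is primitive for any invariant polarization. In the three cases it is the constant local system $\QQ$, the rank one system with monodromy $-1$, and $\mathrm{Sym}^{\ell_j}H^1(E_t)$. By Proposition \ref{Pprim}(iii), the $\e_j$-part of the middle primitive cohomology at $t=0$ is the space of monodromy invariants. Its polynomials at $t=0$ and at $t\neq0$ are therefore $(1,1)$, $(0,1)$ and $(1,\sigma_{\ell_j})$, respectively.

Let $B$ be an elliptic curve with a faithful action of $\mu_4$ fixing the origin. Put $\Gamma_0=\{\zeta\in\mu_4^a:\prod\zeta_l=\pm1\}$ and $\e_0=\prod\zeta_l$. For $a\geq1$, the characters of $\mu_4^a$ extending $\e_0$ are $\prod\zeta_l$ and its inverse. So $H^*(B^a)^{\e_0}$ has polynomial $x^a+y^a$. For $a=0$ it has polynomial $1$.

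Now let $\Y=B^a\times\prod\Y_j\to C^m$, with $\Gamma=\prod_{j\geq0}\Gamma_j$, $\e=\prod_{j\geq0}\e_j$, and a product of invariant polarizations. The relative dimension is $n'=r-2c$. By Proposition \ref{Pprim}(i), $H^{n'}_{\pr}(Y_s)^\e$ injects into the space of local monodromy invariants at $s$, which is the tensor product of those of the factors. It also surjects, since a product of middle primitive classes is primitive. Hence
\[(xy)^c\,h(H^{n'}_{\pr}(Y_s)^\e)=A_j\qquad\text{for general }s\in Z_j.\]

It remains to remove the other isotypic parts. Put $g'=g+c$. Let $Q$ be a smooth quadric of dimension $2g'$, on which $\Gamma$ acts through $\e$ by a reflection. Then
\[H^*(Q)=\QQ[L_Q]/(L_Q^{2g'+1})\oplus\QQ\delta,\]
where $\delta$ has type $(g',g')$, is killed by $L_Q$, and transforms by $\e$. The family $\X:=(\Y\times Q)/\Gamma\to C^m$ is flat and projective, of relative dimension $n'+2g'=n$. Polarize it by a multiple of $L=L_\Y+L_Q$. There is an $L$-stable decomposition
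\[H^*(X_s)=\big(H^*(Y_s)^\Gamma\otimes\QQ[L_Q]/(L_Q^{2g'+1})\big)\oplus\big(H^*(Y_s)^\e\otimes\delta\big).\]
If a nonzero homogeneous class $\sum\xi_lL_Q^l$ in the first summand is killed by $L$, then the largest $l$ with $\xi_l\neq0$ must be $2g'$. So the class has degree at least $4g'>n$. Therefore $H^n_{\pr}(X_s)=H^{n'}_{\pr}(Y_s)^\e(-g')$, as required.
\end{proof}

The fibers just constructed are in general disconnected. We make no claim about which chains occur without a twist, or within a given moduli space.

\subsection{Sharpness of the hypotheses}

Theorem \ref{Tmain} cannot hold for all flat families. A twisted cubic degenerates to a nodal plane cubic with an embedded point, and the resulting sequence $(1,0)$ for $H^1$ is not a polarized chain mod $F^1$. The next example shows that the range $p\leq k$ is optimal even when both hypotheses hold at once.

\begin{exa}\label{Exsharp}
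For each $k\geq0$ we construct a flat projective family $\X\to\mathbb A^1$ of relative dimension $n=2k+3$, smooth away from $0$, with $\X$ $k$-rational and $X_0$ lci and $k$-Du Bois, such that
\[H^n_{\pr}(X_0)=H^n(X_0)=\QQ(-k-1),\qquad H^n(X_t)=0\quad(t\neq0).\]
By \eqref{ecol}, the sequence $((xy)^{k+1},0)$ is not a polarized chain mod $F^{k+2}$.

Take three general planes in $\PP^3$. Let $W$ be obtained by blowing up their common point and a general point of one of the three double lines. The strict transform $D=\{f=0\}$ of the planes is a cycle of three smooth rational surfaces $D_i$, glued along disjoint smooth rational curves $D_{ij}$. So $H^1(D)=\QQ(0)$, and $H^3(D)$ is the cokernel of $\bigoplus H^2(D_i)\to\bigoplus H^2(D_{ij})=\QQ^3$. With the cyclic orientation, the hyperplane classes span the vectors of sum zero. An exceptional curve over the second point maps to a coordinate vector. Hence $H^3(D)=0$.

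The blow-up of $W\times\mathbb A^1$ along $D\times\{0\}$ is the hypersurface
\[\Y=\{G:=fu-tv=0\}\subset P\times\mathbb A^1,\]
where $P$ is a $\PP^1$-bundle over $W$ with fiber coordinates $[u:v]$. For $t\neq0$, the fiber $Y_t\cong W$ has no odd cohomology. The fiber $Y_0=W\cup P|_D$ has normal crossings, and $H^i(Y_0)=H^i(W)\oplus H^{i-2}(D)(-1)$. So its only odd cohomology is $H^3(Y_0)=\QQ(-1)$. For $k=0$, take $\X=\Y$.

For $k\geq1$, let $\mathcal M$ be the line bundle of which $G$ is a section. In the bundle of lines in $\cO\oplus\cO^k\oplus\mathcal M^{\oplus k}$ over $P\times\mathbb A^1$, with coordinates $(z,\xi,\eta)$, put
\[\X=\{Gz^2+\xi_1\eta_1+\dots+\xi_k\eta_k=0\}.\]
The open set $\{\xi\neq0\}\subset X_t$ is an $\mathbb A^k$-bundle over $P\times\PP^{k-1}$, so its compactly supported cohomology is even and pure. Its complement is the union of $P\times\PP^{k-1}$ and a $\PP^k$-bundle over $Y_t$, glued along a hyperplane subbundle. The odd cohomology of this union is that of $Y_t$, shifted by $2k$ and twisted by $(-k)$. The connecting maps in the long exact sequence vanish by parity and weights. So $X_t$ has no odd cohomology for $t\neq0$, and that of $X_0$ is $H^n(X_0)=\QQ(-k-1)$. This group is primitive because $H^{n+2}(X_0)=0$.

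Singularities occur only where $\xi=\eta=0$. There $X_0$ has local equation $G|_{t=0}+\sum\xi_i\eta_i$, with $G|_{t=0}$ a reduced normal crossing. Its minimal exponent is at least $k+1$, by the Thom--Sebastiani theorem \cite{Sa3}. The singularities of $\X$ are transversally ordinary double points in $2k+4$ variables, with minimal exponent $k+2$. A hypersurface is $k$-Du Bois if its minimal exponent is $\geq k+1$ \cite{MOPW}, and $k$-rational if it is $>k+1$ \cite{FL,MP}. This proves all the claims.
\end{exa}

\begin{rem}
Theorem \ref{T1} does not extend to the weaker notion of $k$-Du Bois singularities of \cite{SVV}; compare the failures of base change in \cite{Ni}. The projective cone over the sextic del Pezzo surface is a toric threefold with an isolated singularity, so it is $1$-Du Bois in that sense. It is a flat limit of $(\PP^1)^3\subset\PP^7$, and in this degeneration $\dim\gr_F^1H^2$ drops from $3$ to $1$.
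\end{rem}

\begin{thebibliography}{MOPW}
\small
\bibitem[AK]{AK} RJ Acu\~na and M. Kerr, \emph{Hodge adjacency conditions for singularities}, arXiv:2505.09122.
\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).
\bibitem[BC]{BC} P. Brosnan and T. Chow, \emph{Unit interval orders and the dot action on the cohomology of regular semisimple Hessenberg varieties}, Adv. Math. 329 (2018).
\bibitem[CKS]{CKS} E. Cattani, A. Kaplan and W. Schmid, \emph{Degeneration of Hodge structures}, Ann. of Math. 123 (1986).
\bibitem[dCM]{dCM} M. de Cataldo and L. Migliorini, \emph{The Hodge theory of algebraic maps}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005).
\bibitem[De]{De} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974).
\bibitem[Di]{Di} B. Dirks, \emph{A Hodge module construction of relative Du Bois complexes}, arXiv:2609.17148.
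\bibitem[DB]{DB} P. Du Bois, \emph{Complexe de de Rham filtr\'e d'une vari\'et\'e singuli\`ere}, Bull. Soc. Math. France 109 (1981).
\bibitem[DJ]{DJ} P. Du Bois and P. Jarraud, \emph{Une propri\'et\'e de commutation au changement de base des images directes sup\'erieures du faisceau structural}, C. R. Acad. Sci. Paris 279 (1974).
\bibitem[FL]{FL} R. Friedman and R. Laza, \emph{Higher Du Bois and higher rational singularities}, with an appendix by M. Saito, Duke Math. J. 173 (2024).
\bibitem[HJ]{HJ} A. Huber and C. J\"order, \emph{Differential forms in the h-topology}, Algebr. Geom. 1 (2014).
\bibitem[KL]{KL} M. Kerr and R. Laza, \emph{Hodge theory of degenerations, (I): consequences of the decomposition theorem}, Selecta Math. 27 (2021).
\bibitem[KPR]{KPR} M. Kerr, G. Pearlstein and C. Robles, \emph{Polarized relations on horizontal $\mathrm{SL}(2)$'s}, Doc. Math. 24 (2019).
\bibitem[KK]{KK} J. Koll\'ar and S. Kov\'acs, \emph{Log canonical singularities are Du Bois}, J. Amer. Math. Soc. 23 (2010).
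\bibitem[MPT]{MPT} L. Maxim, L. P\u aunescu and M. Tib\u ar, \emph{Vanishing cohomology and Betti bounds for complex projective hypersurfaces}, arXiv:2004.07686.
\bibitem[MOPW]{MOPW} M. Musta\c t\u a, S. Olano, M. Popa and J. Witaszek, \emph{The Du Bois complex of a hypersurface and the minimal exponent}, Duke Math. J. 172 (2023).
\bibitem[MP]{MP} M. Musta\c t\u a and M. Popa, \emph{On $k$-rational and $k$-Du Bois local complete intersections}, Algebr. Geom. 12 (2025).
\bibitem[Ni]{Ni} H. Ning, \emph{Deformations, local freeness, and base change for higher Du Bois singularities}, arXiv:2608.07849.
\bibitem[Pa1]{Pa1} S. G. Park, \emph{Du Bois complex and extension of forms beyond rational singularities}, arXiv:2311.15159.
\bibitem[Pa2]{Pa2} S. G. Park, \emph{The GIT stability and Hodge structures of hypersurfaces via minimal exponent}, arXiv:2510.14352.
\bibitem[PP]{PP} S. G. Park and M. Popa, \emph{Hodge symmetry and Lefschetz theorems for singular varieties}, arXiv:2410.15638.
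\bibitem[PSV]{PSV} M. Popa, W. Shen and A. D. Vo, \emph{Injectivity and vanishing for the Du Bois complexes of isolated singularities}, Algebra Number Theory 20 (2026).
\bibitem[Sa1]{Sa1} M. Saito, \emph{Mixed Hodge modules}, Publ. RIMS 26 (1990).
\bibitem[Sa2]{Sa2} M. Saito, \emph{Mixed Hodge complexes on algebraic varieties}, Math. Ann. 316 (2000).
\bibitem[Sa3]{Sa3} M. Saito, \emph{On microlocal $b$-function}, Bull. Soc. Math. France 122 (1994).
\bibitem[Sk]{Sk} J. Scherk, \emph{On the monodromy theorem for isolated hypersurface singularities}, Invent. Math. 58 (1980).
\bibitem[Sd]{Sd} W. Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. 22 (1973).
\bibitem[So]{So} A. Scholl, \emph{Motives for modular forms}, Invent. Math. 100 (1990).
\bibitem[SVV]{SVV} W. Shen, S. Venkatesh and A. D. Vo, \emph{On $k$-Du Bois and $k$-rational singularities}, arXiv:2306.03977.
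\bibitem[St1]{St1} J. Steenbrink, \emph{Cohomologically insignificant degenerations}, Compositio Math. 42 (1981).
\bibitem[St2]{St2} J. Steenbrink, \emph{Semicontinuity of the singularity spectrum}, Invent. Math. 79 (1985).
\end{thebibliography}

\end{document}
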